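\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\title{Non-amenable Rigid Subalgebras Come from Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcounter{remarknum}
\newenvironment{remark}{\par\addvspace{12pt}\refstepcounter{remarknum}
\noindent{\bf Remark \arabic{remarknum}.}}{\par\addvspace{12pt}}
\newenvironment{proof}{\par\addvspace{12pt}\noindent{\bf Proof:}}{
$\Box$\par\addvspace{12pt}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}

\begin{document}
\maketitle
\begin{abstract}
A cocycle from a countable group $\Gamma$ into a mixing representation defines a deformation of the von Neumann algebra $L\Gamma$. A subalgebra is rigid if the deformation converges uniformly on its unit ball. Subgroups on which the cocycle is bounded give rigid subalgebras, and the problem is whether they account for all of them. Ioana, Peterson and Popa showed that they do for the cocycle of a free product. We settle the problem for every group and every mixing cocycle. Our main theorem shows that a rigid subalgebra with no amenable summand always intertwines into the algebra of such a subgroup, and an example shows that an amenable one need not. As a consequence, a group with positive first $\ell^2$-Betti number has a canonical family of subgroups of infinite index which behave like free factors. This family locates the property (T) subfactors of $L\Gamma$, decides whether $L\Gamma$ is solid, and is preserved by measure equivalence.
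\end{abstract}

\section{Introduction}\label{Intro}

Let $\Gamma$ be a countable group and $\pi$ an orthogonal representation of $\Gamma$ on a separable real Hilbert space $H$. The representation is {\it mixing} if its matrix coefficients vanish at infinity. A {\it cocycle} is a map $b:\Gamma\to H$ with $b(gh)=b(g)+\pi(g)b(h)$. If $\Gamma$ acts on a tracial von Neumann algebra $B$ and preserves the trace, then $b$ defines completely positive maps on the crossed product $M=B\rtimes\Gamma$ by
$$\phi_t\Big(\sum_g x_gu_g\Big)=\sum_g e^{-t\|b(g)\|^2}x_gu_g \qquad (t\geq 0).$$
For a projection $p\in M$, a von Neumann subalgebra $A\subset pMp$ is {\it rigid} if $\|\phi_t(u)-u\|_2\to 0$ as $t\to 0$, uniformly over the unitaries $u$ of $A$. The cases of most interest are $M=L\Gamma$ and $M=L^\infty(X)\rtimes\Gamma$.

If $b$ is bounded on a subgroup $\Lambda$, then $B\rtimes\Lambda$ is rigid. The {\it location problem} asks for the converse. Given a rigid $A$, is there such a $\Lambda$ with $A\prec B\rtimes\Lambda$? Here $\prec$ is S. Popa's intertwining relation, recalled in $\S$\ref{basics}. The model for a positive answer is the following result (see also \cite{PV} for this formulation).

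\begin{theorem} {\bf (A. Ioana, J. Peterson and S. Popa \cite{IPP})} \label{free}
Suppose $\Gamma=\Gamma_1\ast\Gamma_2$ and $b$ is the cocycle of the action on the Bass-Serre tree. If $A$ is rigid, then $A\prec B\rtimes\Gamma_1$ or $A\prec B\rtimes\Gamma_2$.
\end{theorem}

Its proof works with reduced words. The answer is also positive when $b$ is proper, since then $A\prec B$, and J. Peterson \cite{Pe} used this case to produce solid factors. For a general cocycle there are no reduced words, and the sets $\{g:\|b(g)\|\leq R\}$ need not resemble subgroups. The work of I. Chifan and J. Peterson \cite{CP}, S. Vaes \cite{Va} and A. Ioana \cite{Io} on unbounded cocycles proceeds by passing rigidity from one algebra to another. The closest work to ours is that of R. de Santiago, B. Hayes, D. Hoff and T. Sinclair \cite{dSHHS}. They show that for mixing $\pi$, each diffuse rigid subalgebra of $L\Gamma$ lies in a unique maximal one. To our knowledge it has remained unknown whether these maximal subalgebras arise from subgroups. The next two theorems answer this.

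\begin{theorem}\label{main}
Suppose $\pi$ is mixing, $B$ is amenable with separable predual, and $A\subset pMp$ is rigid.

1) If $A$ has no amenable direct summand, then $A\prec B\rtimes\Lambda$ for a non-amenable subgroup $\Lambda$ on which $b$ is bounded.

2) More generally, let $N$ be generated by $A$ and $A'\cap pMp$. If $A\not\prec B$ and $N$ has no amenable direct summand, then $N\prec B\rtimes\Lambda$ for such a subgroup $\Lambda$.
\end{theorem}

\begin{theorem}\label{sharp}
There is a countable group $\Gamma$, a cocycle $b$ into a multiple of its regular representation, and a diffuse abelian rigid subalgebra $A\subset L\Gamma$, such that $A\not\prec L\Lambda$ whenever $b$ is bounded on $\Lambda$.
\end{theorem}

Call a subgroup of $\Gamma$ {\it $\ell^2$-bounded} if it is non-amenable and every cocycle $\Gamma\to\ell^2\Gamma$ is bounded on it. Let $\cP(\Gamma)$ be the family of maximal $\ell^2$-bounded subgroups. Distinct members have finite intersection, and when the first $\ell^2$-Betti number $\beta_1^{(2)}(\Gamma)$ is positive they all have infinite index (Lemma \ref{family}). For a free product of non-amenable groups with $\beta_1^{(2)}=0$, they are the conjugates of the factors. Following N. Ozawa \cite{Oz}, an algebra is {\it solid} if each diffuse subalgebra has amenable relative commutant.

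\begin{theorem}\label{solid}
Suppose $\Gamma$ is a countable group.

1) If $Q\subset L\Gamma$ is a II$_1$ subfactor with property (T), then $Q\prec LP$ for some $P\in\cP(\Gamma)$.

2) $L\Gamma$ is solid if and only if $LP$ is solid for all $P\in\cP(\Gamma)$.
\end{theorem}

In particular, $L\Gamma$ is solid if some cocycle into a multiple of $\ell^2\Gamma$ is unbounded on every non-amenable subgroup. The theorem of \cite{Pe} requires the cocycle to be proper.

\begin{theorem}\label{ME}
If the countable groups $\Gamma$ and $\Gamma'$ are measure equivalent, then each member of $\cP(\Gamma')$ is measure equivalent to a member of $\cP(\Gamma)$.
\end{theorem}

For the free products just mentioned, Theorem \ref{ME} is due to A. Alvarez and D. Gaboriau \cite{AG}. Our theorems assume no splitting, no finite generation and no approximation property of $\Gamma$.

In $\S$\ref{basics} we recall intertwining and Gaussian actions, and describe the Gaussian extension of $M$ as an algebra of operator valued functions.

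In $\S$\ref{amen} we prove the ergodic theorem behind all of our positive results. If a group acts on a Hilbert space by affine isometries with mixing linear part, then the action is amenable for every non-atomic quasi-invariant measure.

In $\S$\ref{comm} we show that a rigid subalgebra commutes with an abelian algebra of operators, whose spectrum is a $\Gamma$-space of the kind treated in $\S$\ref{amen}.

In $\S$\ref{Smain} we prove Theorems \ref{main} and \ref{sharp}. An atom of the spectrum gives a subgroup, and a non-atomic part would give an amenable summand.

In $\S$\ref{L2} we specialize to the regular representation and prove Theorems \ref{solid} and \ref{ME}.

\section{The basics of intertwining and Gaussian actions}\label{basics}

All Hilbert spaces and preduals are separable, except for one ultrapower in $\S$\ref{L2}. Traces are written $\tau$ and trace preserving conditional expectations are written $E$. If $R\subset M$, then $\langle M,e_R\rangle$ is the commutant of the right action of $R$ on $L^2M$, with its canonical semifinite trace.

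\begin{theorem} {\bf (S. Popa \cite{P2})} \label{popa}
For von Neumann subalgebras $Q\subset pMp$ and $R\subset M$ the following are equivalent:
\begin{enumerate}
\item There are non-zero projections $e\in Q$ and $f\in R$, a normal unital $\ast$-homomorphism $\psi:eQe\to fRf$, and a non-zero partial isometry $v\in fMe$, with $\psi(x)v=vx$ for all $x\in eQe$.
\item No sequence of unitaries $u_n\in Q$ satisfies $\|E_R(xu_ny)\|_2\to0$ for all $x,y\in M$.
\item $Q'\cap p\langle M,e_R\rangle p$ contains a non-zero projection of finite trace.
\end{enumerate}
\end{theorem}

When these hold we write $Q\prec R$. This relation passes from a corner of $Q$ to $Q$, and from $Q$ to its unital subalgebras.

We use amenable and injective as synonyms \cite{Co}. If $Q$ has no amenable direct summand, then neither does a non-zero corner of $Q$, nor a tracial algebra containing $Q$ unitally. By condition 1, such a $Q$ cannot satisfy $Q\prec R$ with $R$ amenable.

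An orthogonal representation of $\Gamma$ on $H$ has a {\it Gaussian action}. This is a measure preserving action on a probability space $(Y,\mu)$, with an equivariant linear isometry $v\mapsto\widehat v$ of $H$ into $L^2(Y)$. Each $\widehat v$ is a centered real Gaussian variable, so $\int e^{i\widehat v}d\mu=e^{-\|v\|^2/2}$. The functions $e^{i\widehat v}$ span a dense subspace of $L^2(Y)$. The representation on the space $L^2_0(Y)$ of functions of mean zero is the sum of the positive symmetric powers of $H$, complexified. So if $H$ is mixing, the action on each power $Y^k$ is mixing.

Put $\cB=\langle M,e_B\rangle$, and let $\rho_g$ be right multiplication by $u_g^*$ on $L^2M$. Then $\rho(\Gamma)$ normalizes $\cB$, and $M$ is the set of elements of $\cB$ that commute with $\rho(\Gamma)$.

For a probability measure preserving action on $Y$, let $M_Y=(L^\infty(Y)\bar\otimes B)\rtimes\Gamma$. Identify $L^2(Y)\otimes L^2M$ with $L^2M_Y$ by $f\otimes x\mapsto xf$. The right actions of $f\in L^\infty(Y)$ and of $u_g^*$ become $f\otimes1$ and $g\otimes\rho_g$. Since $M_Y$ is the commutant of its right action, we obtain:
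$$M_Y=\{T\in L^\infty(Y,\cB):\theta_g(T)=T\hbox{ for all }g\},\qquad \theta_g(T)(y)=\rho_gT(g^{-1}y)\rho_g^*.$$
In this picture $M$ consists of the constant functions in $M_Y$. The following lemma is an instance of the mixing argument of \cite{P2}.

\begin{lemma}\label{mix}
Suppose the action on $Y$ is mixing, $A\subset pMp$ and $A\not\prec B$. If $T\in L^\infty(Y,p\cB p)$ is $\theta$-invariant and commutes with $A$, then $T$ is constant, with value in $A'\cap pMp$.
\end{lemma}
\begin{proof}
Choose unitaries $a_n=\sum_g a_{n,g}u_g$ in $A$ with $\|a_{n,g}\|_2\to0$ for each $g$. If $f,f'\in L^\infty(Y)$ have mean zero, then mixing gives
$$\|E_M(\overline{f'}a_nf)\|_2^2=\sum_g|\langle gf,f'\rangle|^2\|a_{n,g}\|_2^2\to0.$$
Hence $\langle a_nfxa_n^*,f'x'\rangle\to0$ for all $x,x'\in M$. The elements $fx$ span a dense subspace of $L^2M_Y\ominus L^2M$, so $\langle a_n\eta a_n^*,\eta\rangle\to0$ for every $\eta$ in that space. The element $\eta=T-E_M(T)$ satisfies $a_n\eta a_n^*=\eta$, and so it is zero.
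\end{proof}

\section{Non-atomic measures on Hilbert space}\label{amen}

Let $\Prob(\Gamma)\subset\ell^1\Gamma$ be the probability measures, with the left translation action. An action of $\Gamma$ on $Z$ with a quasi-invariant probability measure $\nu$ is {\it amenable} if there are Borel maps $m_n:Z\to\Prob(\Gamma)$ such that, for each $g$,
$$\|m_n(gz)-gm_n(z)\|_1\to0\quad\hbox{in measure}.$$
This is a standard form of R. Zimmer's notion \cite{Zi}, \cite{AD}, and it is the only form we use.

\begin{lemma}\label{center}
If $\pi$ is a mixing representation on $K$, there is an equivariant Borel map $K-\{0\}\to\Prob(\Gamma)$.
\end{lemma}
\begin{proof}
Fix a dense sequence $(v_j)$ in $K$. Given $v\ne0$, take the least $j$ for which $g\mapsto|\langle v,\pi(g)v_j\rangle|$ is not identically zero. This $j$ depends only on the orbit of $v$. The function vanishes at infinity, so it attains its maximum on a finite set. Send $v$ to the uniform measure on that set.
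\end{proof}

\begin{proposition}\label{diffuse}
Suppose $\Gamma$ acts by isometries on a real Hilbert space $K$, the Borel set $\Xi\subset K$ is invariant, and there is an equivariant Borel map
$$m:\{(\xi,\eta)\in\Xi\times\Xi:\xi\ne\eta\}\to\Prob(\Gamma).$$
Then for every non-atomic quasi-invariant probability measure $\nu$ on $\Xi$, the action on $(\Xi,\nu)$ is amenable.
\end{proposition}

If the linear part of the action is mixing, then Lemma \ref{center} applied to $\xi-\eta$ provides $m$ for $\Xi=K$.

The plan is to average $m(\xi,\eta)$ over points $\eta$ near $\xi$. Balls are unsuitable, because the density theorem fails in Hilbert space \cite{Pr}. Instead we use random partitions cut out by Gaussian functionals, as in locality sensitive hashing \cite{DIIM}.

\begin{proof}
The kernel $e^{-\|\xi-\eta\|^2}$ is positive definite and invariant. It embeds $K$ continuously, injectively and equivariantly in a Hilbert space on which $\Gamma$ acts linearly. So we may assume the action on $K$ is linear.

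Let $(\Omega,\mathbb P)$ be a countable product of copies of the Gaussian action for $K$. Let $X_j(\omega,\xi)$ be a jointly measurable version of $\widehat\xi$ on the $j$th copy. By Fubini's theorem, $X_j(g\omega,g\xi)=X_j(\omega,\xi)$ for all $g$ and $j$ and almost all $(\omega,\xi)$. Define
$$C_n(\omega,\xi)=\{\eta\in\Xi:\lfloor2^nX_j(\omega,\eta)\rfloor=\lfloor2^nX_j(\omega,\xi)\rfloor\hbox{ for }1\leq j\leq n\}.$$
For fixed $\omega$ these sets form a refining sequence of countable partitions of $\Xi$. For almost all $(\omega,\xi)$, the set $C_n(\omega,\xi)$ has positive measure, and $C_n(g\omega,g\xi)=gC_n(\omega,\xi)$ up to a null set.

Let $(e_k)$ be an orthonormal basis of $K$. By the strong law of large numbers,
$$\langle\xi,e_k\rangle=\lim_{l\to\infty}\frac1l\sum_{j=1}^lX_j(\omega,\xi)X_j(\omega,e_k)$$
for all $k$ and almost all $(\omega,\xi)$. So for almost every $\omega$, the partitions generate the Borel sets of $\Xi$ modulo $\nu$.

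Write $\lambda_C$ for the normalized restriction of a measure $\lambda$ to a set $C$, and put
$$m_n(\xi)=\int_\Omega\int_\Xi m(\xi,\eta)\,d\nu_{C_n(\omega,\xi)}(\eta)\,d\mathbb P(\omega).$$
This is defined because $\nu$ has no atoms. Fix $g$, and let $r>0$ be the density with $\nu(gS)=\int_Sr\,d\nu$ for all $S$. In the formula for $m_n(g\xi)$, substitute $g\omega$ for $\omega$ and $g\eta$ for $\eta$. This gives
$$g^{-1}m_n(g\xi)=\int_\Omega\int_\Xi m(\xi,\eta)\,d(r\nu)_{C_n(\omega,\xi)}(\eta)\,d\mathbb P(\omega).$$
Let $E_n^\omega$ be conditional expectation for $\nu$ on the $n$th partition. For $C=C_n(\omega,\xi)$ we have
$$\|(r\nu)_C-\nu_C\|=\frac{E_n^\omega|r-E_n^\omega r|}{E_n^\omega r}(\xi).$$
By martingale convergence, $E_n^\omega r\to r$ in $L^1(\nu)$ for almost every $\omega$. The numerator therefore tends to $0$, and the denominator to $r>0$, in measure. The left side is at most $2$, so its integral over $\Omega\times\Xi$ tends to $0$. That integral bounds $\int\|g^{-1}m_n(g\xi)-m_n(\xi)\|_1d\nu$.
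\end{proof}

\section{The abelian algebra of a rigid subalgebra}\label{comm}

In this section $\pi$ is mixing, $(Y,\mu)$ is its Gaussian action, and $A\subset pMp$ is rigid with $A\not\prec B$. Put $D=A'\cap pMp$, and let $N$ be generated by $A$ and $D$. By rigidity we may fix $t>0$ so that
$$\tau(\phi_t(u)u^*)\geq\tau(p)/2\quad\hbox{for all unitaries }u\in A.$$

Let $c_g=\exp(i\sqrt{2t}\,\widehat{b(g)})$. Then $c_{gh}=c_g\cdot(gc_h)$ and $\int c_g\,d\mu=e^{-t\|b(g)\|^2}$. The formula $\sigma_gf=c_g\cdot(gf)$ defines a unitary representation on $L^2(Y)$. Through $\sigma\otimes\bar\sigma$, the group $\Gamma$ acts on the closed set
$$\Xi=\{f\otimes\bar f:|f|=1\hbox{ almost everywhere}\}\subset L^2(Y\times Y).$$

\begin{lemma}\label{Xi}
1) The action on $\Xi$ is amenable for every non-atomic quasi-invariant probability measure.

2) The cocycle $b$ is bounded on the stabilizer of each point of $\Xi$.
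\end{lemma}
\begin{proof}
Part 1): Suppose $\xi=f\otimes\bar f$ and $\eta=f'\otimes\overline{f'}$ are distinct. The pointwise product $\xi\bar\eta$ is $k\otimes\bar k$, where $k=f\overline{f'}$ is not constant. So $\xi\bar\eta-\int\xi\bar\eta$ is a non-zero vector of $L^2_0(Y\times Y)$. The factors $c_g$ cancel in the product, and so this vector depends equivariantly on $(\xi,\eta)$ for the untwisted representation on $L^2_0(Y\times Y)$. That representation is mixing. Apply Lemma \ref{center} and Proposition \ref{diffuse}.

Part 2): For $v,w\in H$,
$$\langle\sigma_ge^{i\widehat v},e^{i\widehat w}\rangle=\exp\big(-\|\sqrt{2t}\,b(g)+\pi(g)v-w\|^2/2\big).$$
Hence $\sigma_{g_n}\to0$ weakly whenever $\|b(g_n)\|\to\infty$. But if $g$ fixes $f\otimes\bar f$, then $|\langle\sigma_gf,f\rangle|=1$.
\end{proof}

Let $e_h\in\cB$ be the projection onto $L^2(B)u_h$, and define a unitary of $L^\infty(Y,\cB)$ by $V=\sum_hc_{h^{-1}}\otimes e_h$. Since $\rho_ge_h\rho_g^*=e_{hg^{-1}}$, the cocycle identity gives $\theta_g(V)=\overline{c_g}V$. So $\alpha_t(x)=V^*xV$ is $\theta$-invariant for each $x\in M$. As a vector in $L^2M_Y$, the element $\alpha_t(x)$ is $\sum_h\overline{c_{h^{-1}}}\otimes x_hu_h$. Thus $\alpha_t:M\to M_Y$ is a trace preserving embedding, and
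$$E_M\circ\alpha_t=\phi_t.$$
This is the Gaussian deformation of \cite{PS} and \cite{Si}. Its definition makes sense for every $t>0$.

\begin{lemma}\label{W}
There is a non-zero partial isometry $W\in L^\infty(Y,p\cB p)$ which commutes with $A$ and satisfies $\theta_g(W)=\overline{c_g}W$ for all $g$.
\end{lemma}
\begin{proof}
Let $w\in M_Y$ have least $2$-norm in the closed convex hull of the elements $\alpha_t(u)u^*$, for $u$ a unitary of $A$. Then $\tau(w)\geq\tau(p)/2$ and $w=\alpha_t(p)wp$. By uniqueness of $w$, we have $\alpha_t(u)w=wu$ for all such $u$. So $T=Vw$ is a non-zero element of $L^\infty(Y,p\cB p)$ that commutes with $A$, and $\theta_g(T)=\overline{c_g}T$. Take $W$ from the polar decomposition $T=W|T|$.
\end{proof}

\begin{proposition}\label{spectrum}
There is a non-zero projection $q\in D$, a quasi-invariant probability measure $\nu$ on $\Xi$, and a normal unital embedding $L^\infty(\Xi,\nu)\subset q\cB q$, such that

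1) $L^\infty(\Xi,\nu)$ commutes with $qNq$, and

2) $\rho_ga\rho_g^*=a\circ g^{-1}$ for all $a\in L^\infty(\Xi,\nu)$ and $g\in\Gamma$.
\end{proposition}
\begin{proof}
Both $q=W^*W$ and $WW^*$ are $\theta$-invariant and commute with $A$. By Lemma \ref{mix} they are constant projections in $D$. Hence for almost all $(y,y')$, the operator
$$U(y,y')=W(y')^*W(y)$$
is a unitary of $q\cB q$ that commutes with $A$. Almost everywhere we have
\begin{align}
U(y,y'')&=U(y',y'')U(y,y'),\label{coc}\\
\rho_gU(g^{-1}y,g^{-1}y')\rho_g^*&=\overline{c_g(y)}c_g(y')U(y,y').\label{eqv}
\end{align}

Let $d\in qDq$. By Lemma \ref{mix}, $WdW^*$ is a constant $d'$. Then $W(y)d=d'W(y)$ and $dW(y')^*=W(y')^*d'$, so $U$ commutes with $d$. As $qNq$ is generated by $Aq$ and $qDq$, we see that $U$ commutes with $qNq$.

Next we show that the values of $U$ commute with each other. Let $\mathcal R$ be the essential range of $U$ in the unitary group of $q\cB q$, with the strong topology. Then $q\in\mathcal R$. Indeed, let $W_0$ be an essential value of $W$ for the strong-$\ast$ topology. With positive probability, $W(y)$ and $W(y')$ both lie in any given neighborhood of $W_0$, and $W_0^*W_0=q$. Now consider the function on $Y^4$ given by
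$$U(y_1,y_2)\,U(y_3,y_4)\,U(y_1,y_2)^*\,U(y_3,y_4)^*.$$
It commutes with $A$, and it is $\theta$-invariant because the scalars in (\ref{eqv}) cancel. By Lemma \ref{mix} for $Y^4$, it is constant. By continuity, $uvu^*v^*$ is the same for all $u,v\in\mathcal R$. Taking $u=q$ shows that this common value is $q$.

So $\mathcal R$ generates an abelian von Neumann algebra $L^\infty(Z)\subset q\cB q$, which commutes with $qNq$. By (\ref{eqv}) it is normalized by $\rho(\Gamma)$. This gives a non-singular action on the standard probability space $Z$, with $\rho_ga\rho_g^*=a\circ g^{-1}$.

Regard $U$ as a function of modulus one on $Y\times Y\times Z$, and put $\xi(z)=U(\cdot,\cdot,z)$. Fixing a typical $y''$ in (\ref{coc}) shows that $\xi(z)=f\otimes\bar f$ with $f=U(\cdot,y'',z)$. Thus $\xi(z)\in\Xi$ for almost all $z$. Equation (\ref{eqv}) says that $\xi:Z\to\Xi$ is equivariant. Let $\nu$ be the image measure, and embed $L^\infty(\Xi,\nu)$ by $a\mapsto a\circ\xi$.
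\end{proof}

\section{Rigid subalgebras come from subgroups}\label{Smain}

\begin{proof} {\bf (of Theorem \ref{main})}
If $A$ has no amenable direct summand, then $N$ has none and $A\not\prec B$. So part 1) follows from part 2). Assume the hypotheses of 2), and take $q$ and $\nu$ from Proposition \ref{spectrum}.

We first show that $\nu$ is purely atomic. Let $\Xi_0$ be the complement of the atoms, let $q_0\in q\cB q$ be its indicator function, and suppose $q_0\ne0$. Since $\Xi_0$ is invariant, $q_0$ commutes with $\rho(\Gamma)$, and so $q_0\in M$. It also commutes with $qNq$. Hence $N_0=(qNq)q_0$ is a subalgebra of $q_0Mq_0$ isomorphic to a direct summand of $qNq$.

By Lemma \ref{Xi} the action on $\Xi_0$ is amenable. Let $m_n$ be the corresponding maps, and define $a_{n,g}\in L^\infty(\Xi_0)$ by $a_{n,g}(\xi)=m_n(\xi)(g)^{1/2}$. Then $\sum_ga_{n,g}^2=q_0$. We average in the manner of \cite{AD}, putting
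$$\Psi_n(T)=\sum_ga_{n,g}\,\rho_gT\rho_g^*\,a_{n,g}\qquad(T\in q_0\cB q_0).$$
These are unital completely positive maps of $q_0\cB q_0$ to itself. They are $N_0$-bimodular, since $N_0$ commutes with each $\rho_g$ and each $a_{n,g}$.

Fix $h\in\Gamma$ and a unit vector $\eta\in q_0L^2M$. Let $\nu_\eta$ be the spectral measure of $\eta$ on $\Xi_0$. It is absolutely continuous with respect to $\nu$, and so
$$\epsilon_n^2:=\sum_g\|(\rho_ha_{n,g}\rho_h^*-a_{n,hg})\eta\|^2\leq\int\|hm_n(h^{-1}\xi)-m_n(\xi)\|_1\,d\nu_\eta(\xi)\to0.$$
By the Cauchy-Schwarz inequality,
$$|\langle(\rho_h\Psi_n(T)\rho_h^*-\Psi_n(T))\eta,\eta\rangle|\leq2\|T\|\epsilon_n.$$
Let $\Psi$ be a pointwise weak-$\ast$ cluster point of $(\Psi_n)$. Its values commute with $\rho(\Gamma)$, so they lie in $q_0Mq_0$. Then $E_{N_0}\circ\Psi$ is a conditional expectation of $q_0\cB q_0$ onto $N_0$. The algebra $\cB$ is injective, being the commutant of an injective algebra. So $N_0$ is injective, contrary to the hypothesis on $N$.

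Now let $\xi$ be an atom of $\nu$, let $\Lambda$ be its stabilizer, and let $e\in q\cB q$ be its indicator function. By Lemma \ref{Xi}, $b$ is bounded on $\Lambda$. The projection $e$ commutes with the right actions of $B$ and $\Lambda$, so $e\in\langle M,e_{B\rtimes\Lambda}\rangle$. Its trace in that algebra is
$$\sum_{g\in\Gamma/\Lambda}\langle eu_g,u_g\rangle=\sum_{g\in\Gamma/\Lambda}\langle\rho_ge\rho_g^*1,1\rangle\leq1,$$
because the projections $\rho_ge\rho_g^*$ belong to the distinct atoms $g\xi$. Since $e$ commutes with $qNq$, Theorem \ref{popa} gives $qNq\prec B\rtimes\Lambda$. Hence $N\prec B\rtimes\Lambda$. It follows that $B\rtimes\Lambda$ is not amenable, and so neither is $\Lambda$.
\end{proof}

\begin{remark}
Amenability of $B$ was not used in $\S$\ref{comm}. Without it, a non-atomic part of $\nu$ still gives a conditional expectation of $q_0\cB q_0$ onto $N_0$. We have not shown that this expectation can be chosen normal on $q_0Mq_0$, so we do not claim a version of Theorem \ref{main} for amenability relative to an arbitrary $B$.
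\end{remark}

The example for Theorem \ref{sharp} is spread over a Cantor set of subgroups, and gives weight zero to each of them.

\begin{proof} {\bf (of Theorem \ref{sharp})}
Let $T_0$ be the rooted tree of finite binary words, with root $o$. Write $v\leq w$ if $v$ is a prefix of $w$. Let
$$\Gamma=\langle s_w\ (w\in T_0):s_w^2=1,\ s_vs_w=s_ws_v\hbox{ for }v\leq w\rangle,$$
and let $F_w=\langle s_v:v\leq w\rangle\cong(\mathbb Z/2)^{|w|+1}$. Then $\Gamma$ is the fundamental group of the tree of groups over $T_0$ in which the vertex $w$ and the edges $[w,w0]$ and $[w,w1]$ all carry $F_w$. Let $T\supset T_0$ be the Bass-Serre tree. Give these two edges and their translates length $2^{-|w|}$.

Orient the edges of $T$ invariantly. Let $b(g)$ be the signed sum of the edges of $[o,go]$, each weighted by the square root of its length. This is a cocycle into $\ell^2$ of the edge set, and $\|b(g)\|^2=d(o,go)$. Edge stabilizers are finite, so the representation is contained in a multiple of $\ell^2\Gamma$.

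Define projections in $L\Gamma$ by
$$p_o=1,\qquad p_{w0}=p_w(1+u_{s_w})/2,\qquad p_{w1}=p_w(1-u_{s_w})/2.$$
Then $p_w=p_{w0}+p_{w1}$ and $\tau(p_w)=2^{-|w|}$, so they generate a diffuse abelian algebra $A$. Every element of $A$ has Fourier support in $\bigcup_wF_w$. For $g\in F_w$ we have $\|b(g)\|^2\leq2d(o,w)\leq4$. So $\|\phi_t(x)-x\|_2\leq4t\|x\|_2$ on $A$, and $A$ is rigid.

Let $\chi_w:\Gamma\to\mathbb Z/2$ count the occurrences of $s_w$, and put $S_w=F_w-\ker\chi_w$. Consider the unitaries
$$a_n=\sum_{|w|=n}(p_{w0}-p_{w1})=\sum_{|w|=n}p_wu_{s_w}\in A.$$
The summand for $w$ is supported in $S_w$ and has squared $2$-norm $2^{-n}$.

Suppose $b$ is bounded on $\Lambda$. Then $\Lambda$ fixes a point $x$ of the metric completion $\overline T$. Fix $g,h\in\Gamma$, and let $z$ be the midpoint of $[hx,g^{-1}x]$. Suppose that $\gamma\in S_w\cap g^{-1}\Lambda h^{-1}$. Then $\gamma$ is an involution taking $hx$ to $g^{-1}x$, so it fixes $z$. It also fixes $w$, and hence the segment $[w,z]$. As $\chi_w(\gamma)\neq0$, every edge fixed by $\gamma$ is a translate of some $[v,vi]$ with $v\geq w$. So the image of $z$ in $\overline{T_0}$ lies in the closure of the subtree spanned by $\{v:v\geq w\}$.

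These closures are disjoint for distinct words of length $n$. Hence $g^{-1}\Lambda h^{-1}$ meets $S_w$ for at most one such word, and
$$\|E_{L\Lambda}(u_ga_nu_h)\|_2^2\leq2^{-n}.$$
By density, $\|E_{L\Lambda}(ya_ny')\|_2\to0$ for all $y,y'\in L\Gamma$. So $A\not\prec L\Lambda$.
\end{proof}

\section{Groups with positive first $\ell^2$-Betti number}\label{L2}

Here $\ell^2\Gamma$ has real coefficients, and all multiples are countable. A cocycle is bounded on a subgroup exactly when it is inner there, that is, of the form $g\mapsto v-gv$. If $\Lambda\leq\Gamma$ is non-amenable, there is a finite set $F\subset\Lambda$ and a constant $\kappa$ such that
\begin{equation}\label{gap}
\|v\|^2\leq\kappa\sum_{g\in F}\|v-gv\|^2
\end{equation}
for every $v$ in a multiple of $\ell^2\Gamma$.

\begin{lemma}\label{family}
1) Every cocycle into a multiple of $\ell^2\Gamma$ is inner on each $\ell^2$-bounded subgroup.

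2) There is a cocycle $b$ into a multiple $H$ of $\ell^2\Gamma$ such that $\cP(\Gamma)$ is the family of non-amenable point stabilizers for the affine action $g\cdot v=\pi(g)v+b(g)$. Each non-amenable subgroup on which $b$ is bounded lies in a member of $\cP(\Gamma)$.

3) Distinct members of $\cP(\Gamma)$ have finite intersection. If $\beta_1^{(2)}(\Gamma)>0$, they all have infinite index.
\end{lemma}
\begin{proof}
Part 1): Each coordinate of the cocycle is inner on the subgroup, implemented by some $v_j\in\ell^2\Gamma$. By (\ref{gap}), $\sum\|v_j\|^2<\infty$.

Part 2): Choose a sequence $(b_j)$ that is dense for pointwise convergence among the cocycles into $\ell^2\Gamma$. Choose $\epsilon_j>0$ so that $b=\bigoplus\epsilon_jb_j$ converges at each $g$. By (\ref{gap}), the cocycles that are inner on a given non-amenable subgroup form a closed set. Together with part 1), this shows that a non-amenable subgroup is $\ell^2$-bounded if and only if it fixes a point of $H$. The stabilizers of two distinct points have finite intersection, since $\pi$ is mixing. So each non-amenable stabilizer is maximal.

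Part 3): The first statement was just proved. If $b$ is bounded on a non-amenable subgroup of finite index, then $\Gamma$ itself is $\ell^2$-bounded, and so $\beta_1^{(2)}(\Gamma)=0$ by \cite{BV} and \cite{PT}.
\end{proof}

From now on $b$ is the cocycle of Lemma \ref{family}. We need Popa's spectral gap principle \cite{P3} in the following form. Suppose $M\subset\widetilde M$ are tracial, and the $M$-bimodule $L^2\widetilde M\ominus L^2M$ is contained in a multiple of $L^2M\otimes L^2M$. If $D\subset pMp$ has no amenable direct summand and $\omega$ is a free ultrafilter, then $D'\cap p\widetilde M^\omega p\subset M^\omega$. This applies to $M=L\Gamma\subset M_Y$, because $L^2_0(Y)$ is contained in a multiple of the regular representation.

\begin{proof} {\bf (of Theorem \ref{solid})}
Part 1): A II$_1$ subfactor with property (T) is non-amenable and rigid (\cite{CJ}, \cite{P1}). Apply Theorem \ref{main} and Lemma \ref{family}.

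Part 2): Solidity passes to subalgebras. Conversely, suppose $M=L\Gamma$ is not solid. Cutting by a central projection of a non-amenable relative commutant, we find a non-zero projection $p$ and a diffuse abelian $A\subset pMp$ such that $D=A'\cap pMp$ has no amenable direct summand.

We check that $A$ is rigid. Let $t_n\to0$, and let $a_n$ be unitaries of $A$. Since $\|\alpha_t(d)-d\|_2\to0$ for each $d\in M$, the sequence $(\alpha_{t_n}(a_n))$ defines an element of $D'\cap pM_Y^\omega p$. It therefore lies in $M^\omega$. As $\phi_t$ is a positive contraction of $L^2M$, and $\phi_t=E_M\circ\alpha_t$,
$$\|a_n-\phi_{t_n}(a_n)\|_2^2\leq\|a_n\|_2^2-\|\phi_{t_n}(a_n)\|_2^2=\|\alpha_{t_n}(a_n)-E_M(\alpha_{t_n}(a_n))\|_2^2.$$
The right side tends to $0$ along $\omega$. The sequences were arbitrary, so $A$ is rigid.

By part 2) of Theorem \ref{main}, $D\prec LP$ for some $P\in\cP(\Gamma)$. Let $\psi:eDe\to f(LP)f$ be as in Theorem \ref{popa}. The center of $D$ contains $A$, so $\psi(eDe)$ is non-amenable and has diffuse center $Z$. Then $Z\oplus(1-f)(LP)(1-f)$ is a diffuse subalgebra of $LP$ with non-amenable relative commutant.
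\end{proof}

Recall that $\Gamma$ and $\Gamma'$ are {\it measure equivalent} if they have commuting measure preserving actions on a non-null standard $\sigma$-finite space $\Sigma$, each with a fundamental domain of finite measure. Fix such a $\Sigma$, and a fundamental domain $X$ for $\Gamma$ of measure $1$. We identify $X$ with $\Sigma/\Gamma$, on which $\Gamma'$ acts.

Let $\cK$ be the space of measurable $v:\Sigma\to H$ with $v(\gamma s)=\pi(\gamma)v(s)$ for $\gamma\in\Gamma$, with convergence in measure on $X$. Let $\cK_2$ consist of those $v$ that are square integrable on $X$. The group $\Gamma'$ acts on both spaces by translation, and $L^\infty(X)$ acts by multiplication.

Evaluating each $\ell^2\Gamma$ coordinate at the identity identifies $\cK_2$ with a multiple of $L^2(\Sigma)$. Since $\Gamma'$ has a fundamental domain, $\cK_2$ is a multiple of $\ell^2\Gamma'$, and its complexification is a normal module over $L^\infty(X)\rtimes\Gamma'$. In the next proof we cut a cocycle down by a large projection, a device used by J. Peterson and A. Thom \cite{PT}.

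\begin{lemma}\label{transfer}
For each $P'\in\cP(\Gamma')$, there is a measurable map $\Phi:\Sigma\to H$ that is $P'$-invariant and is equivariant for the affine action of $\Gamma$.
\end{lemma}
\begin{proof}
The map $\Phi_0(\gamma x)=b(\gamma)$, for $x\in X$, is equivariant for the affine action. So $\beta(g)=g\Phi_0-\Phi_0$ is a cocycle $\Gamma'\to\cK$.

Enumerate $\Gamma'$ as $g_1,g_2,\ldots$ and fix $n\geq1$. Choose $X_k\subset X$ of measure at most $2^{-k}/n$, off which $\|\beta(g_k)(x)\|$ is bounded. Let $\eta_k=1_{X_k}\beta(g_k)/(1+\|\beta(g_k)\|)$, with the norm taken pointwise. The submodule of $\cK_2$ generated by $\eta_k$ has von Neumann dimension at most $2^{-k}/n$. Let $r_n$ be the projection onto the orthogonal complement of all these submodules. Then $1-r_n$ has trace at most $1/n$ in the commutant of $L^\infty(X)\rtimes\Gamma'$, and so $r_n\to1$ strongly.

Since $r_n$ commutes with $L^\infty(X)$, it acts fiberwise and extends to a $\Gamma'$-equivariant map of $\cK$. It kills $1_{X_k}\beta(g_k)$. Hence $r_n\beta$ is a cocycle with values in $\cK_2$, and $r_n\beta(g)\to\beta(g)$ in measure. By part 1) of Lemma \ref{family}, there are $v_n\in\cK_2$ with $r_n\beta(g)=v_n-gv_n$ for all $g\in P'$.

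Put $w=v_n-v_l$. For $g\in P'$, we have $w-gw\to0$ in measure as $n,l\to\infty$. The pointwise truncation $w\mapsto w/\max(1,\|w\|)$ is $1$-Lipschitz and commutes with $\Gamma'$. By (\ref{gap}) for $P'$, the truncations tend to $0$ in $\cK_2$. So $(v_n)$ is Cauchy in measure. Its limit $v$ satisfies $\beta(g)=v-gv$ on $P'$, and we take $\Phi=\Phi_0+v$.
\end{proof}

\begin{proof} {\bf (of Theorem \ref{ME})}
Let $P'\in\cP(\Gamma')$ and take $\Phi$ from Lemma \ref{transfer}. Let $\nu$ be the image under $\Phi$ of a probability measure equivalent to the measure of $\Sigma$. It is quasi-invariant under $\Gamma$.

We claim that the action of $\Gamma$ is not amenable on any invariant set $Z\subset H$ with $\nu(Z)>0$. Suppose it is, with maps $m_n$. Define $w_n\in\cK_2$, with values in one copy of $\ell^2\Gamma$, by $w_n(x)=m_n(\Phi(x))^{1/2}$ on $X\cap\Phi^{-1}(Z)$ and by $0$ on the rest of $X$. These vectors have the same positive norm.

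Given $g\in P'$ and $x\in X\cap\Phi^{-1}(Z)$, write $g^{-1}x=\gamma x_1$ with $\gamma\in\Gamma$ and $x_1\in X$. Then $\Phi(x_1)=\gamma^{-1}\cdot\Phi(x)$, and so
$$\|(gw_n)(x)-w_n(x)\|^2\leq\|\gamma m_n(\gamma^{-1}\cdot\Phi(x))-m_n(\Phi(x))\|_1.$$
The right side is bounded. It tends to $0$ in measure, since $\gamma$ takes only countably many values. This contradicts (\ref{gap}) for $P'$, and proves the claim.

By Proposition \ref{diffuse}, $\nu$ is therefore purely atomic. Let $\xi$ be an atom and $P$ its stabilizer. An orbit with amenable stabilizer is an amenable $\Gamma$-space, so $P$ is non-amenable. Thus $P\in\cP(\Gamma)$. The set $\Sigma_0=\Phi^{-1}(\xi)$ has positive measure and is invariant under $P\times P'$. Its translates by distinct cosets of $P$ in $\Gamma$ are disjoint. So $\Sigma_0/P$ embeds in $\Sigma/\Gamma$, and has finite measure.

It remains to show that $\Sigma_0/P'$ has finite measure. Let $H'$ be the affine space of Lemma \ref{family} for $\Gamma'$. Lemma \ref{transfer}, with the groups exchanged, gives a $P$-invariant and $\Gamma'$-equivariant map $\Phi':\Sigma\to H'$. It carries the normalized measure of $\Sigma_0/P$ to a $P'$-invariant probability measure $\lambda$ on $H'$.

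Suppose $\lambda$ is not a point mass. Apply the map of Lemma \ref{center} to the difference of two distinct points, and integrate against $\lambda\times\lambda$. The result is a non-zero finite measure on $\Gamma'$ that is invariant under the infinite group $P'$, which is impossible.

So $\Phi'$ is essentially constant on $\Sigma_0$. Its value is fixed by $P'$, and by maximality its stabilizer is exactly $P'$. The translates of $\Sigma_0$ by distinct cosets of $P'$ in $\Gamma'$ are therefore essentially disjoint, and $\Sigma_0/P'$ has finite measure. Hence $\Sigma_0$ is a measure equivalence between $P$ and $P'$.
\end{proof}

\end{document}
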